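\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\U}{\bm{U}}
\renewcommand{\epsilon}{\varepsilon}

\title{Sharp Thresholds for Sampling Hamming Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decision forest of depth $d$ computes each output bit with at most $d$ adaptive queries to a string of uniform random bits. Let $1-\omega$ be the least error with which such a forest samples $\U^n_k$, a uniform $n$-bit string of Hamming weight $k$. Filmus, Leigh, Riazanov and Sokolov proved that $\omega$ is small when $d$ is a small multiple of $\log(n/k)/\log\log(n/k)$. We find the exact thresholds. For every $k=o(n)$ and $d=\tau\log_2(n/k)$, the value of $\omega$ is $\binom{n}{k}^{-(1-H(\tau))+o(1)}$ if $\tau\le 1/2$, where $H$ is the binary entropy. It is $e^{-\Theta(k)}$ if $1/2<\tau<1$, and $e^{-o(k)}$ if $\tau>1$. If $k\to\infty$ and $k=n^{o(1)}$, the error drops from $1-o(1)$ to $o(1)$ at depth $(1+o(1))\log_2 n$.

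Our second result covers the remaining slices. For $d\le c\log n$ it determines $\log(1/\omega)$ up to a factor $2^{O(d)}$, in terms of the distance from $k/n$ to the nearest multiple of $2^{-d}$.
\end{abstract}

\section{Introduction}

A sampler is a map $f\colon\{0,1\}^m\to\{0,1\}^n$ that is fed uniform random bits, with no limit on $m$. Its error is the statistical distance between its output and a target distribution. Viola~\cite{Vio12} began the systematic study of lower bounds for this task and connected them to succinct data structures. One of his test cases was the uniform distribution $\U^n_k$ on the \emph{slice} of $n$-bit strings of weight $k$. The natural resource here is \emph{decision depth}, the number of adaptive input queries needed for one output bit. By results of Viola and Czumaj~\cite{Vio12,Czu15}, depth $O(\log n)$ suffices for every slice, with inverse-polynomial error.

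Shallow samplers have error close to $1$, so we work with the best \emph{overlap}
\[
\omega_d(n,k):=\max_f\bigl(1-\Delta(f(\bm Y),\U^n_k)\bigr).
\]
Here $\bm Y$ is uniform, $\Delta$ is the statistical distance, and $f$ ranges over samplers of decision depth at most $d$. Complementing the outputs exchanges $k$ and $n-k$, so we assume $1\le k\le n/2$. We write $\log$ for $\log_2$.

\paragraph{Sparse slices.} The main theorem of Filmus, Leigh, Riazanov and Sokolov~\cite{FLRS23} has two parts. First, for every $\epsilon>0$ there is $\tau>0$ such that $\omega_d(n,k)\le\epsilon$ for $d\le\tau\log(n/k)/\log\log(n/k)$. Second, $\omega_d(n,k)=n^{-\Omega(k)}$ when $k\le 2^{\log^{1-\epsilon}n}$ and $d$ is below roughly $\log^\epsilon n$. They ask for an $\Omega(\log n)$ bound when $k=1$. Such a bound, with an unspecified constant, can be derived by applying the decision list compression theorem of Lovett, Wu and Zhang~\cite{LWZ20} to the list of all accepting leaves.

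\paragraph{Linear slices.} Viola~\cite{Vio23} proved an $\Omega(\log n)$ bound for non-dyadic densities such as $k=n/3$. Kane, Ostuni and Wu~\cite{KOW24} studied $d$-local samplers, whose queries are non-adaptive. They bound the overlap by $\exp(-n2^{-O(d^2)})$ for $k=n/3$. For every constant density, including $k=n/2$, they bound it by $O_d(1/\sqrt n)$, and their estimate stays non-trivial up to locality of order $\log^*\log^* n$. In~\cite{KOW25} they classify the uniform symmetric distributions that can be sampled with constant locality.

\subsection{Sampling Sparse Slices}

Our main theorem shows that the overlap has three phases, separated by the depths $\frac12\log(n/k)$ and $\log(n/k)$. It covers every $k=o(n)$. Let $H$ denote the binary entropy function.

\begin{theorem}\label{thm:main}
Fix $\tau\ge0$. Let $k=o(n)$, and let $d=(\tau+o(1))\log(n/k)$ be a positive integer.
\begin{enumerate}
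\item If $\tau\le1/2$, then $\omega_d(n,k)=\binom nk^{-(1-H(\tau))+o(1)}$.
\item If $1/2<\tau<1$, then $\omega_d(n,k)=e^{-\Theta(k)}$. More precisely, there is $c_\tau>0$ such that for large $n$,
\[
\left(\frac{2-1/\tau}{11}\right)^k\le\omega_d(n,k)\le\min\left\{e^{-c_\tau k},\ 2-\frac1\tau+o(1)\right\}.
\]
\item If $\tau>1$, then $\omega_d(n,k)=e^{-o(k)}$. If also $k=n^{o(1)}$, then $\omega_d(n,k)=1-o(1)$.
\end{enumerate}
\end{theorem}

For $k=1$, Item~2 says that depth $0.51\log n$ already gives constant overlap. So $1/2$ is the best constant for a bound of the form ``error $1-o(1)$ for every $k=o(n)$''. The samplers behind Items~1 and~2 are non-adaptive, so these items also hold for locality. The two main impossibility bounds need no asymptotic assumptions.

\begin{theorem}\label{thm:explicit}
Let $1\le k\le n/2$, $d\ge1$ and $\tau=d/\log(n/k)$.
\begin{enumerate}
\item If $\tau\le1/2$, then $\omega_d(n,k)\le\binom nk^{-(1-H(\tau))}$.
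\item If $d\le\log(n/k)-3$, then $\omega_d(n,k)\le\exp\bigl(-\frac k2\,e^{-4\tau/(1-\tau)}\bigr)$.
\end{enumerate}
\end{theorem}

Solving for $d$ in the two theorems gives the following.

\begin{corollary}\label{cor:depth}
Fix $\eta\in(0,1)$, let $k=o(n)$, and let $d^*$ be the least depth at which $\U^n_k$ can be sampled with error at most $\eta$. Then $d^*\ge(1-o(1))\log(n/k)/(1+\eta)$. If $k\to\infty$, then $d^*\ge(1-O(1/\log k))\log(n/k)-3$. If $k\to\infty$ and $k=n^{o(1)}$, then
\[
d^*=(1+o(1))\log n .
\]
\end{corollary}

The corollary also holds for the uniform distribution on any union of slices with largest weight $k$, since that distribution is $O(k/n)$-close to $\U^n_k$.

\subsubsection{Technique}

The proof in~\cite{FLRS23} uses robust sunflowers. We use \emph{erasures} instead. Erase each input bit with probability $\epsilon$, and say that an output \emph{survives} if its tree accepts without reading an erased bit.

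\emph{The first threshold.} Take $k=1$. An accepting leaf is reached with probability at least $2^{-d}$, but it should produce the only $1$ of the output with probability about $1/n$. So the inputs on which it does form a sparse subset of the leaf. Erasures enlarge sparse sets. If $d<\frac12\log n$, this gain outweighs the risk of erasing the leaf itself, and the probabilities of some disjoint events add up to more than $1$. This part is close to the mild random restrictions of~\cite{LWZ20}. We replace their hypercontractive estimate by a sharp projection inequality, and the matching sampler is their threshold example.

\emph{The second threshold.} The argument above pays to protect all $k$ accepting leaves from erasure, and it cannot pass $\tau=1/2$ with an exponential bound. The main new idea is to protect only a small random fraction $\beta$ of them. Other leaves survive by chance, so the protected ones are hard to recognize, and protection costs only $O(\beta^2k)$ in relative entropy. The gain from erasure is still $\Omega(\beta k)$ for every fixed $\tau<1$.

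\subsection{Sampling Dense Slices}

Theorem~\ref{thm:explicit} says nothing once $d\ge\log(n/k)$. In that range the overlap depends on the binary expansion of $k/n$.

\begin{theorem}\label{thm:dense}
There is an absolute constant $C$ such that the following holds. Let $1\le k\le n/2$ and $d\ge1$, and let $\delta$ be the distance from $k/n$ to the nearest integer multiple of $2^{-d}$. Then
\[
\omega_d(n,k)\le\min\left\{\frac{2^{Cd}}{\sqrt n},\ (n+1)\exp\bigl(-2^{-Cd}n\delta^2\bigr)\right\}.
\]
If $k/n\ge2^{-4d}$, then also $\omega_d(n,k)\ge(8n)^{-1/2}\exp(-2^{Cd}n\delta^2)$.
\end{theorem}

The lower estimate is attained by a sampler that outputs independent bits. For $k=n/3$, the theorem improves the exponent $n2^{-O(d^2)}$ of~\cite{KOW24} to $n2^{-O(d)}$ and allows adaptive queries. The bound $2^{Cd}/\sqrt n$ shows that every slice, including the middle one, needs depth $\Omega(\log n)$.

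The proof starts with a density-restoring restriction, as in~\cite{GLMWZ16}; Viola's separator~\cite{Vio23} plays a similar role. We then show that every set of input bits supports few of the Fourier coefficients of the outputs. The last step, which passes from disjoint neighborhoods to the Littlewood--Offord inequality, follows~\cite{KOW24}.

\subsection{Further Research}

Table~\ref{tab:summary} collects our bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Slice & Depth & $\log(1/\omega_d(n,k))$\\
\hline
$k=o(n)$ & $\tau\log(n/k)$, $\tau\le1/2$ & $(1-H(\tau)+o(1))\log\binom nk$\\
$k=o(n)$ & $\tau\log(n/k)$, $1/2<\tau<1$ & $\Theta(k)$\\
$k=o(n)$ & $\tau\log(n/k)$, $\tau>1$ & $o(k)$\\
$k\le n/2$ & $\frac14\log(n/k)\le d\le c\log n$ & $\Theta(\log n)+2^{\pm O(d)}n\delta^2$\\
\hline
\end{tabular}
\caption{The best overlap in each regime. Here $c>0$ is a small absolute constant.}
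\label{tab:summary}
\end{table}

We do not settle the following two questions.
\begin{itemize}
\item What is the leading constant of $d^*$ when $k=n^{\Omega(1)}$? We prove only $d^*\ge\max\{\log(n/k)-O(1),\Omega(\log n)\}$. A natural guess is $(1+o(1))\log(n/\sqrt k)$, the depth at which the marginals reach precision $\sqrt k/n$.
\item What is the base of the exponential in Item~2 of Theorem~\ref{thm:main}? Our bounds give the dependence on $k$ but not the constant in the exponent.
\end{itemize}

\section{Notation and Tools}

Random variables are set in boldface, and strings in $\{0,1\}^n$ are identified with subsets of $[n]$. A sampler $f=(f_1,\dots,f_n)$ has decision depth $d$ if each $f_i$ is computed by a decision tree of depth at most $d$. We may assume that no path repeats a query and that every tree makes at least one query. An \emph{$\epsilon$-random} subset contains each element independently with probability $\epsilon$. We write $\bar R$ for the complement of $R$, and
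\[
p=k/n,\qquad L=\log(n/k),\qquad N=\binom nk,\qquad M=\log N .
\]
Then $kL\le M\le k(L+\log e)$.

\subsection{Good Inputs}

Let $P$ be the distribution of $f(\bm Y)$ and $Q$ that of $\U^n_k$. The overlap of $f$ is $\omega=\sum_x\min\{P(x),Q(x)\}$. If $\omega>0$, put
\[
h(y)=\frac1\omega\min\left\{1,\frac{Q(f(y))}{P(f(y))}\right\},\qquad \mu(y)=2^{-m}h(y),\qquad r=\ln\frac1\omega .
\]
Then $\mu$ is a probability distribution on the inputs, and
\begin{equation}\label{eq:good}
h\le e^r,\qquad \Pr_{\bm y\sim\mu}[f(\bm y)=x]\le e^rQ(x)\quad\text{for all }x .
\end{equation}
In particular, $f$ has weight $k$ on all of $\supp\mu$. Whenever we bound the overlap of a sampler $f$ from above, we assume $\omega>0$ and use this notation.

\subsection{Erasures}

Our first tool says how much a set grows under erasures. A version with a weaker exponent is the bridging lemma of~\cite{LWZ20}. The exponent below is attained by subcubes.

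\begin{lemma}\label{lem:projection}
Let $\epsilon\in[0,1)$ and $\alpha=1-\log(1+\epsilon)$. Let $A\subseteq\{0,1\}^m$ have density $a$. If $\bm Y$ is uniform and $\bm R\subseteq[m]$ is an independent $\epsilon$-random set, then
\[
\Pr[\text{some element of }A\text{ agrees with }\bm Y\text{ outside }\bm R]\ge a^\alpha .
\]
\end{lemma}

\begin{proof}
We use induction on $m$. The cases $m=0$ and $a=0$ are trivial. Let the two sections of $A$ along the last coordinate have densities $a_0\ge a_1$. If this coordinate is erased, we may use the larger section. Since $2^{-\alpha}=(1+\epsilon)/2$, the probability is at least
\[
\frac{1-\epsilon}2(a_0^\alpha+a_1^\alpha)+\epsilon a_0^\alpha=2^{-\alpha}a_0^\alpha+(1-2^{-\alpha})a_1^\alpha .
\]
The function $u\mapsto((1+u^{1/\alpha})/2)^\alpha$ is convex on $[0,1]$, being a multiple of the $\ell_{1/\alpha}$-norm of $(1,u)$. So it lies below its chord $2^{-\alpha}+(1-2^{-\alpha})u$. Taking $u=(a_1/a_0)^\alpha$ shows that the displayed quantity is at least $((a_0+a_1)/2)^\alpha=a^\alpha$.
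\end{proof}

Our second tool is Shearer's inequality~\cite{CGFS86}. For a function $h$ on the cube, let $h_R(y)$ be the average of $h$ over the points that agree with $y$ outside $R$.

\begin{lemma}\label{lem:shearer}
Let $\bm y$ have density $h$ with respect to the uniform distribution on a cube, and let $\bm R$ be an independent $\epsilon$-random set of coordinates. Then $\E\ln h_{\bm R}(\bm y)\le(1-\epsilon)\E\ln h(\bm y)$.
\end{lemma}

\begin{proof}
For fixed $R$ we have $\E\log h_R(\bm y)=|\bar R|-\mathrm H(\bm y_{\bar R})$, where $\mathrm H$ is the Shannon entropy. By the chain rule, and since conditioning reduces entropy, this is at most $\sum_{v\notin R}(1-\mathrm H(\bm y_v\mid\bm y_{<v}))$. The same sum over all $v$ equals $\E\log h(\bm y)$. Now average over $R$.
\end{proof}

\section{Lower Bounds for Sparse Slices}\label{sec:sparse}

In this section we prove Theorem~\ref{thm:explicit} and the upper estimates on $\omega_d(n,k)$ in Theorem~\ref{thm:main}. Fix a sampler $f$ of depth $d$. For an input $y$ and a set $R\subseteq[m]$, let $Z(y,R)$ be the set of outputs $i$ whose tree accepts $y$ without querying a bit of $R$. This set depends only on $R$ and $y_{\bar R}$. It is contained in $f(y)$, and it shrinks as $R$ grows.

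\subsection{The First Threshold}

A \emph{certificate} $\ell$ is a consistent choice of one accepting leaf in each of $k$ distinct trees. Let $S_\ell$ be the set of these trees, $V_\ell$ the set of bits queried on the way to the leaves, and $C_\ell$ the subcube of inputs that reach all of them. Then $1\le|V_\ell|\le kd$. Put $u_\ell=\omega\mu(C_\ell)$. Every point of $\supp\mu$ lies in exactly one $C_\ell$, and its output is $S_\ell$. Together with~\eqref{eq:good}, this gives
\begin{equation}\label{eq:weights}
\sum_\ell u_\ell=\omega,\qquad u_\ell\le\frac1N,\qquad u_\ell\le\Pr[\bm Y\in C_\ell\cap\supp\mu].
\end{equation}

\begin{lemma}\label{lem:certificate}
Let $\epsilon\in[0,1)$, and let $\bm R$ be an $\epsilon$-random subset of $[m]\setminus V_\ell$. Then
\[
\Pr[\bm Y\in C_\ell\text{ and }Z(\bm Y,\bm R)=S_\ell]\ge u_\ell(1+\epsilon)^{M-kd}.
\]
\end{lemma}

\begin{proof}
Assume $u_\ell>0$, and let $w=|V_\ell|$. The set $A=C_\ell\cap\supp\mu$ has density at least $2^wu_\ell$ in $C_\ell$. Suppose that $y\in C_\ell$ agrees with some $y'\in A$ outside a set $R$ that avoids $V_\ell$. Then
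\[
S_\ell\subseteq Z(y,R)=Z(y',R)\subseteq f(y')=S_\ell .
\]
By Lemma~\ref{lem:projection} applied inside $C_\ell$, the probability in question is at least
\[
2^{-w}(2^wu_\ell)^{1-\log(1+\epsilon)}=u_\ell(1+\epsilon)^{\log(1/u_\ell)-w}\ge u_\ell(1+\epsilon)^{M-kd}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:first}
For every $\epsilon\in[0,1)$ we have $\omega_d(n,k)\le(1+\epsilon)^{-M}\bigl(\frac{1+\epsilon}{1-\epsilon}\bigr)^{kd}$.
\end{proposition}

\begin{proof}
Let $\bm R$ be an $\epsilon$-random subset of $[m]$. The events ``$\bm Y\in C_\ell$ and $Z(\bm Y,\bm R)=S_\ell$'' are pairwise disjoint, because $Z$ determines the trees and $\bm Y$ determines their leaves. The set $\bm R$ avoids $V_\ell$ with probability at least $(1-\epsilon)^{kd}$. Lemma~\ref{lem:certificate} and~\eqref{eq:weights} now give $1\ge\omega(1-\epsilon)^{kd}(1+\epsilon)^{M-kd}$.
\end{proof}

\begin{proof}[Proof of Item~1 of Theorem~\ref{thm:explicit}]
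We have $kd=\tau kL\le\tau M$. With $\epsilon=1-2\tau$, Proposition~\ref{prop:first} gives
\[
\omega_d(n,k)\le\left((2-2\tau)^{-(1-\tau)}(2\tau)^{-\tau}\right)^M=2^{-(1-H(\tau))M}.\qedhere
\]
\end{proof}

This implies the upper estimate in Item~1 of Theorem~\ref{thm:main} for $\tau<1/2$. For $\tau=1/2$ that estimate is trivial.

\subsection{Bounded Weights Between the Thresholds}

We now let the erasure rate grow continuously. The argument is a form of the random permutation proof of Bollob\'as's inequality for pairs of sets~\cite{Bol65}.

\begin{proposition}\label{prop:last}
In the setting of Item~2 of Theorem~\ref{thm:main}, $\omega_d(n,k)\le2-1/\tau+o(1)$.
\end{proposition}

\begin{proof}
Give each input bit $v$ an independent uniform time $\bm t_v\in[0,1]$. Let $\bm R_\epsilon=\{v:\bm t_v<\epsilon\}$ and $\bm\xi_\ell=\min_{v\in V_\ell}\bm t_v$. Let $E_\ell$ be the event that $\bm Y\in C_\ell$ and $Z(\bm Y,\bm R_{\bm\xi_\ell})=S_\ell$. On $E_\ell$, the time $\bm\xi_\ell$ is the last $\epsilon$ with $|Z(\bm Y,\bm R_\epsilon)|=k$. Hence the events $E_\ell$ are pairwise disjoint.

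Given $\bm\xi_\ell=\epsilon$, the set $\bm R_{\bm\xi_\ell}$ is an $\epsilon$-random subset of $[m]\setminus V_\ell$. So $\Pr[E_\ell]\ge u_\ell\E(1+\bm\xi_\ell)^{M-kd}$ by Lemma~\ref{lem:certificate}. For large $n$ we have $M\ge kd$, and $\bm\xi_\ell$ stochastically dominates the minimum $\bm\xi$ of $kd$ independent uniform times. Summing over $\ell$ gives $1\ge\omega\E(1+\bm\xi)^{M-kd}$. Finally, $M/(kd)\to1/\tau$ and $kd\,\bm\xi$ converges to a standard exponential variable. By Fatou's lemma,
\[
\liminf\E(1+\bm\xi)^{M-kd}\ge\int_0^\infty e^{(1/\tau-1)x}e^{-x}\,dx=\frac1{2-1/\tau}.\qedhere
\]
\end{proof}

\subsection{The Second Threshold}

\begin{proof}[Proof of Item~2 of Theorem~\ref{thm:explicit}]
Put
\[
\epsilon=\frac1{(L-d)\ln2},\qquad\beta=(1-\epsilon)^d .
\]
Since $L-d\ge3$, we have $\epsilon<1/2$. We will show that $r\ge\beta^2k/2$. This suffices, because $1-\epsilon\ge4^{-\epsilon}$ gives $\beta^2\ge e^{-4d/(L-d)}=e^{-4\tau/(1-\tau)}$.

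\paragraph{The tilted distribution.} Let $\pi$ be the distribution of an $\epsilon$-random subset of $[m]$, and put
\[
W=\sum_{y,R}\mu(y)\pi(R)e^{\beta|Z(y,R)|}.
\]
Each $y\in\supp\mu$ is accepted by $k$ trees, and each of them survives with probability at least $\beta$. By Jensen's inequality,
\begin{equation}\label{eq:W}
\ln W\ge\beta^2k .
\end{equation}
Draw a triple $(\bm y,\bm R,\bm J)$, giving each $(y,R,J)$ with $J\subseteq Z(y,R)$ the probability
\begin{equation}\label{eq:tilt}
\mu(y)\,\pi(R)\,(e^\beta-1)^{|J|}/W .
\end{equation}
All expectations below refer to this distribution. Write $\bm Z=Z(\bm y,\bm R)$. The pair $(\bm y,\bm R)$ has distribution $\mu(y)\pi(R)e^{\beta|Z(y,R)|}/W$. Given this pair, $\bm J$ is a $(1-e^{-\beta})$-random subset of $\bm Z$.

Compare the distribution of $(\bm R,\bm y_{\bar{\bm R}})$ with the one in which $R\sim\pi$ and the unerased bits are uniform. Since $Z$ depends only on $(R,y_{\bar R})$, the density of the first with respect to the second is $h_R(y)e^{\beta|Z(y,R)|}/W$. Relative entropy is non-negative, so
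\begin{equation}\label{eq:kl}
0\le\E\ln h_{\bm R}(\bm y)+\beta\E|\bm Z|-\ln W .
\end{equation}

\paragraph{The gain from erasure.} Condition on $\bm J=J$ and on the leaves that $\bm y$ reaches in the trees of $J$. These leaves define a subcube $C$ whose set $V$ of fixed bits has size at most $d|J|$. The conditioning says exactly that $\bm J=J$, $\bm y\in C$ and $\bm R\cap V=\emptyset$. By the product form of~\eqref{eq:tilt}, $\bm y$ is now distributed as $\mu$ conditioned on $C$, and $\bm R$ is an independent $\epsilon$-random subset of $[m]\setminus V$.

Let $a$ be the average of $h$ over $C$. Every input in $C$ has $f(y)\supseteq J$, so~\eqref{eq:good} gives
\[
a=2^{|V|}\mu(C)\le2^{d|J|}e^r\Pr[\U^n_k\supseteq J]\le e^r\,2^{-(L-d)|J|}.
\]
Apply Lemma~\ref{lem:shearer} to the density $h/a$ on $C$, and use $h\le e^r$. The conditional expectation of $\ln h_{\bm R}(\bm y)$ is at most
\[
\ln a+(1-\epsilon)(r-\ln a)=(1-\epsilon)r+\epsilon\ln a\le r-\epsilon(L-d)|J|\ln2=r-|J| .
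\]
Averaging over the conditioning yields $\E\ln h_{\bm R}(\bm y)\le r-(1-e^{-\beta})\E|\bm Z|$.

\paragraph{Conclusion.} Substitute this and~\eqref{eq:W} into~\eqref{eq:kl}. Since $|\bm Z|\le k$ and $0\le\beta-1+e^{-\beta}\le\beta^2/2$,
\[
r\ge\ln W-(\beta-1+e^{-\beta})\E|\bm Z|\ge\beta^2k-\frac{\beta^2k}2=\frac{\beta^2k}2 .\qedhere
\]
\end{proof}

Together with Proposition~\ref{prop:last}, this proves the upper estimate in Item~2 of Theorem~\ref{thm:main}, for any $c_\tau<\frac12e^{-4\tau/(1-\tau)}$.

\section{Matching Samplers}\label{sec:samplers}

Here we prove the lower estimates on $\omega_d(n,k)$ in Theorems~\ref{thm:main} and~\ref{thm:dense}. Outputs that a construction does not use are set to $0$.

\subsection{Depth Below \texorpdfstring{$\log(n/k)$}{log(n/k)}}

Let $\tau<1$, $b=\lfloor L\rfloor$ and $B=\binom bd$. A \emph{gadget} has $b$ input bits of its own and $B$ outputs, namely the conjunctions of all $d$-element subsets of these bits. A given output is the only $1$ of its gadget with probability $2^{-b}$. The gadget outputs some $1$ with probability $2^{-b}\sum_{j\ge d}\binom bj$.

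\begin{proof}[Proof of the lower estimate in Item~1 of Theorem~\ref{thm:main}]
Use $k$ gadgets, which need $kB\le n$ outputs. Each of the $B^k$ strings with a single $1$ in every gadget has probability $2^{-bk}\ge(k/n)^k\ge1/N$. So the overlap is at least $B^k/N$. It remains to note that $k\log B=(H(\tau)+o(1))kL=(H(\tau)+o(1))M$.
\end{proof}

\begin{proof}[Proof of the lower estimate in Item~2 of Theorem~\ref{thm:main}]
Let $\sigma=2-b/d$, which tends to $2-1/\tau\in(0,1)$. For $j\ge d$ we have $\binom b{j+1}/\binom bj\le(b-d)/d=1-\sigma$. Hence a gadget outputs some $1$ with probability at most $2^{-b}B/\sigma$.

Use $k$ blocks, each made of $g=\lfloor\sigma2^{b-1}/B\rfloor$ gadgets. They need $kgB\le n$ outputs. Since $B=o(2^b)$, we have $gB\ge(1-o(1))\sigma n/(4k)$. By the union bound, a given output is the only $1$ of its block with probability at least $2^{-b}(1-g2^{-b}B/\sigma)\ge2^{-b-1}\ge k/(en)$. So $(gB)^k$ strings of weight $k$ have probability at least $(k/(en))^k$ each. Also $1/N\ge(k/(en))^k$. The overlap is therefore at least $((1-o(1))\sigma/(4e))^k$, and $4e<11$.
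\end{proof}

\subsection{Depth Above \texorpdfstring{$\log(n/k)$}{log(n/k)}}

Let $q\in(0,1)$ be a multiple of $2^{-d}$. Depth $d$ suffices to output $n$ independent bits of mean $q$. All strings of weight $k$ then have the same probability, which is at most $1/N$. So the overlap equals $\Pr[\Bin(n,q)=k]$. We have $\Pr[\Bin(n,p)=k]\ge1/\sqrt{8k}$ by~\cite[Lemma~17.5.1]{CT06}, and relative entropy is at most the $\chi^2$-divergence. Therefore
\begin{equation}\label{eq:product}
\omega_d(n,k)\ge\frac1{\sqrt{8k}}\exp\left(-\frac{n(p-q)^2}{q(1-q)}\right).
\end{equation}

This gives the last claim of Theorem~\ref{thm:dense}. If a positive multiple of $2^{-d}$ is nearest to $p$, take it as $q$; the exponent is at most $2^{d+1}n\delta^2$ in absolute value. Otherwise $\delta=p\ge2^{-4d}$. Then $q=2^{-d}$ gives the bound $2^{1-d}n\le2^{7d+1}n\delta^2$.

For small $k$ we use a two-round Feistel network, in the manner of~\cite{LR88}.

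\begin{lemma}\label{lem:feistel}
If $\eta\in(0,1)$ and $n\ge2k^3/\eta^2$, then $\U^n_k$ can be sampled with error $4\eta$ and decision depth at most $\log(nk/\eta)+1$.
\end{lemma}

\begin{proof}
Let $a$ be a power of two with $k^2/\eta\le a<2k^2/\eta$, and let $b=\lfloor n/a\rfloor\ge k$. Arrange $ab$ of the outputs as an array $[a]\times\mathbb Z_b$. The input holds uniform values $\bm F(1),\dots,\bm F(k)\in[a]$. It also holds values $\bm G(1),\dots,\bm G(a)\in\mathbb Z_b$, each the residue of a uniform $\lceil\log(bk/\eta)\rceil$-bit number and so $(\eta/k)$-close to uniform.

Output $(x,z)$ reads $\bm G(x)$ and computes $j=z-\bm G(x)$ in $\mathbb Z_b$. If $j\in\{1,\dots,k\}$, it reads $\bm F(j)$ and accepts when $\bm F(j)=x$. Otherwise it rejects. The depth is at most $\log(abk/\eta)+1$, and the ones appear at the positions $(\bm F(j),j+\bm G(\bm F(j)))$.

The map $\bm F$ is injective except with probability $k^2/a\le\eta$. Given that it is, the output is $\eta$-close to a uniform choice of $k$ cells in distinct rows. The string $\U^n_k$ is such a choice except with probability $ka/n+k^2/a\le2\eta$.
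\end{proof}

\begin{proof}[Proof of Item~3 of Theorem~\ref{thm:main}]
If $k=n^{o(1)}$, Lemma~\ref{lem:feistel} with $\eta=1/\log n$ gives overlap $1-o(1)$ at depth $(1+o(1))L$. This covers all $k\le\log n$. For $k>\log n$, use~\eqref{eq:product} with $q=2^{-d}\lceil2^dp\rceil$. As $\tau>1$, we have $2^{-d}=o(p)$, so the right-hand side is $e^{-o(k)}$.
\end{proof}

\section{Lower Bounds for Dense Slices}\label{sec:dense}

It remains to prove the two upper estimates in Theorem~\ref{thm:dense}. Let $K=2^d\ge2$, and write $\poly(K)$ for a positive quantity bounded by $K^{O(1)}$. Let $q\le1/2$ be a multiple of $1/K$ nearest to $p$, so that $\delta=|p-q|\le1/(2K)$. Let $Q_p$ be the distribution of $n$ independent bits of mean $p$. Its most likely weight is $k$, so $Q\le(n+1)Q_p$ pointwise.

We use the Fourier expansion in the characters $\chi_S(y)=\prod_{v\in S}(-1)^{y_v}$. A tree of depth $d$ contains fewer than $K$ input bits and computes a polynomial of degree at most $d$. If its leaf values lie in $\{0,1\}$, its Fourier coefficients are multiples of $1/K$. If they lie in $[-1,1]$, the absolute values of the coefficients sum to at most $K$. All of this follows by summing over the leaves.

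\subsection{Restricting the Sampler}

\begin{lemma}\label{lem:restrict}
Let $V_0$ be a set of input bits. There are a restriction $g$ of $f$ that fixes all bits of $V_0$, a distribution $\nu$ on the inputs of $g$, and a positive number $s\le|V_0|+\poly(K)(r+\ln(n+1))$ such that:
\begin{enumerate}
\item $\Pr[|g(\bm Y)|=k]\ge e^{-r}$;
\item $\Pr_{\bm y\sim\nu}[g(\bm y)=x]\le e^sQ_p(x)$ for all $x$;
\item $|\E_\nu\psi-\E\psi(\bm Y)|\le1/(4K^2)$ for every tree $\psi$ of depth at most $2d$ with values in $[-1,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\gamma$ by $e^{2d\gamma}=1+1/(8K^2)$, so that $1/\gamma=\poly(K)$. For a subcube $C$, let $a(C)\le e^r$ be the average of $h$ on $C$. Among the subcubes that fix $V_0$ and some number $c\ge0$ of further bits, choose $C$ to maximize $a(C)e^{-\gamma c}$. Some subcube with $c=0$ has average at least $1$. Hence $a(C)\ge1$ and $c\le r/\gamma$. Let $g$ be the restriction of $f$ to $C$, and let $\nu$ be $\mu$ conditioned on $C$.

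The density of $\nu$ on $C$ is $h/a(C)\le e^r$, and $g$ has weight $k$ on $\supp\nu$. This gives Item~1. Item~2 follows from~\eqref{eq:good} and $\mu(C)\ge2^{-|V_0|-c}$, with $s=|V_0|+c+r+\ln(n+1)$. By maximality, the $\nu$-probability of each leaf of $\psi$ is at most $e^{2d\gamma}$ times its uniform probability. So the two distributions on the leaves are within statistical distance $1/(8K^2)$, which gives Item~3.
\end{proof}

Fix such $g$, $\nu$ and $s$. The next lemma limits the number of independent tests that the output can fail.

\begin{lemma}\label{lem:tests}
Let $\phi_1,\dots,\phi_t\colon\{0,1\}^n\to[-1,1]$ depend on pairwise disjoint sets of coordinates and have mean $0$ under $Q_p$. Let $\sigma_1,\dots,\sigma_t$ be $\pm1$-valued functions of the input bits in a set $V$. If $\E_\nu[\sigma_j\cdot\phi_j(g)]\ge b>0$ for all $j$, then $t\le2(s+|V|)/b^2$.
\end{lemma}

\begin{proof}
By Jensen's inequality, Item~2 of Lemma~\ref{lem:restrict} and Hoeffding's lemma,
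\[
e^{b^2t}\le\E_\nu e^{b\sum_j\sigma_j\phi_j(g)}\le\sum_{z\in\{0,1\}^V}\E_\nu e^{b\sum_j\sigma_j(z)\phi_j(g)}\le2^{|V|}e^se^{b^2t/2}.\qedhere
\]
\end{proof}

Say that a set $V$ of input bits \emph{sees} output $i$ if $g_i-q$ has a non-zero Fourier coefficient at some $S\subseteq V$. We allow $S=\emptyset$. Put $D=32K^2$.

\begin{lemma}\label{lem:seen}
Every set $V$ sees at most $D(s+|V|)$ outputs.
\end{lemma}

\begin{proof}
Suppose that $S\subseteq V$ witnesses that $i$ is seen. Then $|S|\le d$, and $|\E[(g_i-p)\chi_S]|\ge1/(2K)$ under the uniform distribution. Indeed, for $S\ne\emptyset$ this expectation is a non-zero multiple of $1/K$, and for $S=\emptyset$ the mean of $g_i$ is a multiple of $1/K$ other than $q$. By Item~3 of Lemma~\ref{lem:restrict}, $|\E_\nu[(g_i-p)\chi_S]|\ge1/(4K)$. Apply Lemma~\ref{lem:tests} with $\phi_i(x)=x_i-p$ and $\sigma_i=\pm\chi_S$.
\end{proof}

\subsection{The Exponential Bound}

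Take $V_0=\emptyset$, and let $F=|g|-qn=\sum_i(g_i-q)$. Then $\sum_S|\widehat F(S)|\le Kn$. By Lemma~\ref{lem:seen}, every set $V$ satisfies
\[
\sum_{S\subseteq V}|\widehat F(S)|\le KD(s+|V|).
\]
Since $F$ has degree at most $d$, every $V$ with $|V|>s$ contains a bit $v$ for which
\[
c_v:=\sum_{S:\,v\in S\subseteq V}|\widehat F(S)|\le2dKD .
\]
Start with the set of all input bits of $g$, and remove such bits one by one until at most $s$ are left. Reveal the bits that are left first, and then the removed bits in reverse order. This writes
\[
F=F_0+\sum_{v\text{ removed}}(-1)^{y_v}F_v,
\]
where $|F_0|\le2KDs$, each $F_v$ depends only on bits revealed before $v$, and $|F_v|\le c_v$. The sum is a martingale, and $\sum_vc_v^2\le2dKD\cdot Kn$.

When $|g|=k$ we have $|F|=n\delta$. So either $2KDs\ge n\delta/2$, or Item~1 of Lemma~\ref{lem:restrict} and Azuma's inequality give
\[
e^{-r}\le2\exp\left(-\frac{n\delta^2}{16dK^2D}\right).
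\]
In both cases $r+\ln(n+1)\ge n\delta^2/\poly(K)$. This proves
\begin{equation}\label{eq:exp}
\omega\le(n+1)\exp\bigl(-n\delta^2/\poly(K)\bigr).
\end{equation}

\subsection{The Square-Root Bound}

We show that $\omega\le\poly(K)/\sqrt n$. If $p\le K^{-4}$, then $6^dp\le3/8$. Proposition~\ref{prop:first} with $\epsilon=\sqrt2-1$ gives
\[
\omega\le(6^dp)^{k/2}\le\sqrt{6^dk/n}\,(3/8)^{(k-1)/2}\le\sqrt{6^d/n}.
\]
If $p>K^{-4}$ and $q=0$, then $\delta>K^{-4}$, and~\eqref{eq:exp} gives $\omega\le\poly(K)/n$. So assume $q>0$. We may also assume that $r\le\ln n$ and that $n$ exceeds a large fixed power of $K$, since otherwise there is nothing to prove.

Let $\Lambda=200K^9$, and let $V_0$ consist of the input bits that occur in more than $\Lambda$ trees. Then $|V_0|\le nK/\Lambda$, and Lemma~\ref{lem:restrict} gives $s\le n/(100K^8)$. Below, means and covariances refer to a uniform input of $g$. All covariances between outputs are multiples of $1/K^2$.

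\paragraph{Most outputs are uncorrelated with all others.} By Lemma~\ref{lem:seen} with $V=\emptyset$, at most $Ds$ outputs have mean different from $q$. Among the other outputs, take a maximal family of disjoint pairs with non-zero covariance. Each pair $\{i,j\}$ in it has
\[
|\E[(g_i-p)(g_j-p)]|=|\Cov(g_i,g_j)+\delta^2|\ge\frac3{4K^2}.
\]
Under $\nu$ this quantity is still at least $1/(2K^2)$. By Lemma~\ref{lem:tests} with $V=\emptyset$, there are at most $8K^4s$ pairs. So there is a set $E$ of at most $24K^4s$ outputs such that the outputs outside $E$ have mean $q$ and are pairwise uncorrelated.

By Bessel's inequality, each $e\in E$ satisfies $\sum_{j\notin E}\Cov(g_e,g_j)^2\le1$. So it is correlated with at most $K^4$ outputs outside $E$. Since $|E|(1+K^4)\le48K^8s\le n/2$, at least $n/2$ outputs have mean $q$ and are uncorrelated with every other output.

\paragraph{The weight depends on many bits.} Let $V$ be the set of input bits on which the weight $|g|$ depends. Each of the $n/2$ outputs just found satisfies $\Cov(|g|,g_i)=q(1-q)\ne0$. So $g_i$ and $|g|$ both have a non-zero Fourier coefficient at some non-empty set, and thus $V$ sees $i$. Lemma~\ref{lem:seen} gives $n/2\le D(s+|V|)$, and hence $|V|\ge n/(4D)$.

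\paragraph{Anticoncentration.} For an input bit $v$, let $\Gamma(v)$ be the set of bits that share a tree of $g$ with $v$, including $v$ itself. Then $|\Gamma(v)|\le\Lambda K$. Greedily choose $V'\subseteq V$ such that the sets $\Gamma(v)$ for $v\in V'$ are pairwise disjoint and $|V'|\ge|V|/(\Lambda K)^2\ge n/\poly(K)$. No tree contains two bits of $V'$, so
\[
|g(y)|=G_0(y)+\sum_{v\in V'}y_vG_v(y),
\]
where $G_0$ does not depend on the bits of $V'$, and $G_v$ depends only on $\Gamma(v)\setminus\{v\}$. Each $G_v$ is a non-zero multilinear polynomial of degree less than $d$, so it is non-zero with probability at least $1/K$. These events are independent. Therefore the number $\bm T$ of non-zero values $G_v(\bm Y)$ dominates $\Bin(|V'|,1/K)$, and $\E[1/(\bm T+1)]\le K/|V'|$.

The Littlewood--Offord inequality of Erd\H os~\cite{Erd45} states that a sum of $T$ independent uniform bits with non-zero real coefficients takes any given value with probability at most $2^{-T}\binom T{\lfloor T/2\rfloor}\le1/\sqrt{T+1}$. Apply it after conditioning on the bits outside $V'$. By Item~1 of Lemma~\ref{lem:restrict} and Jensen's inequality,
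\[
\omega=e^{-r}\le\Pr[|g(\bm Y)|=k]\le\E\frac1{\sqrt{\bm T+1}}\le\sqrt{\frac K{|V'|}}\le\frac{\poly(K)}{\sqrt n}.
\]
This completes the proof of Theorem~\ref{thm:dense}.\qed

\end{document}
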